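# Asymptotically Exact Dynamic Locking Threshold in Driven Layered Systems with Quenched Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the model of Reichhardt and Olson Reichhardt, in which coupled one-dimensional channels of Yukawa particles are driven over random pinning sites and lock together at high drive. For two widely separated channels we determine the drive $F_L$ at which a periodic, slip-free flow appears, including its numerical prefactor and its dependence on the system length $L$. We prove that, with probability tending to one, a stable flow of this kind exists above $F_L$ and that none exists below it. Let $J$ be the maximum shear force between clean channels. For equally pinned channels, $F_L$ grows as $(\ln L/J)^{1/3}$ and then saturates at $(F^p)^2/6J$, where $F^p$ is the pinning strength. Above the saturation value a stable locked flow exists for every length and every placement of the pins, so locking survives the thermodynamic limit. For unequally pinned rings of fixed length we obtain the threshold and the slip velocity for all initial conditions. For $M$ channels we show that the saturation drive grows linearly with $M$.

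## I. INTRODUCTION

Vortex lattices, charge density waves and colloidal crystals often tear when they depin from a strong random substrate, and heal again when driven faster [1]. Reichhardt and Olson Reichhardt [2] isolated this behavior in a model of repulsive particles confined to parallel channels. Their simulations show pinned, coexisting, sliding and dynamically locked phases. The drive needed for locking rises steeply with the channel spacing, and more steeply when the channels are unequally pinned. These results were obtained at one system length. They leave open what law governs the locking line, and whether locking persists in long systems.

Existing theories of dynamic ordering use a shaking temperature [3], coarse-grained equations with a random drag force [4,5], Lindemann criteria [6], or mean field models of layers [7]. Le Doussal, Marchetti and Wiese [8] analyzed depinning for two viscously coupled layers, and noted that the stability of moving states in the thermodynamic limit was unsettled. Rare regions are known to force phase slips in charge density waves [9]. Two further results are close to ingredients of our analysis. Rigid lattices with a sinusoidal coupling slip when their force mismatch exceeds the maximum coupling force, as in the theory of the dc transformer [10]. A single particle driven at velocity $v$ through a one-dimensional random potential has a dispersion constant proportional to $v^{-3}$ [11]. We know of no controlled calculation of the locking line for a disordered particle model.

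In this work we carry out such a calculation for the model of Ref. [2] in the limit of large channel spacing. We keep the full Yukawa interaction, the discrete pins and the deformability of the chains. All estimates for long systems are uniform in the length, which is necessary because their threshold is set by the rarest pin arrangement in the sample.

Section II defines the model, and Section III states the main result. Section IV reduces the particle equations to one phase equation. Section V constructs the locked flow and proves its stability. Section VI analyzes the rare regions and completes the proof. Section VII treats rings of fixed length, Section VIII treats more than two channels, and Section IX summarizes the results and their limits.

## II. MODEL

We take $M$ channels a distance $d$ apart. Each is a ring of length $L=Na$ holding $N$ particles. A particle is labeled $i=(j,n)$, where $j$ is its channel and $x_{j,n+N}=x_{j,n}+L$. At zero temperature and unit damping,

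$$\dot x_i=F+f_j(x_i)+G_i,\qquad G_i=\sum_{l\ne i}W_{il}'(x_l-x_i).\tag{1}$$

Here $F$ is the drive, and the sum includes periodic images. Within a channel the potential is $W_0(r)=Ee^{-\kappa|r|}/|r|$, with $E=q^2E_0$ in the notation of Ref. [2]. Between adjacent channels it is $W(r)=W_0(\sqrt{r^2+d^2})$, and similarly for more distant channels.

Channel $j$ has $\rho_jL$ parabolic pins of radius $R$, where $0<2R\rho_j<1$. A pin centered at $x_p$ exerts the force $f_j(x)=-F^p_j(x-x_p)/R$ for $|x-x_p|<R$. The pins are placed uniformly at random without overlap, independently in each channel. We write $f_j=-U_j'$, where $U_j$ has zero mean around the ring. The integral of $f_j^2$ over one pin is

$$A_j=\tfrac23R\,(F_j^p)^2.$$

All limits are taken as $d\to\infty$ with $a,\kappa,E,R,\rho_j,F_j^p$ fixed, while $F$ and $L$ may depend on $d$. Positive constants $c,C$ are independent of $d$, $F$ and $L$. "With high probability" means with probability tending to one.

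Put $k=2\pi/a$ and

$$J=\frac{8\pi E}{a^2}K_0\!\left(d\sqrt{\kappa^2+k^2}\right).\tag{2}$$

The Fourier transform of $W$ at wave number $p$ is $2EK_0(d\sqrt{\kappa^2+p^2})$. Poisson summation therefore gives, uniformly in $\Delta$,

$$\sum_nW^{(l)}(na+\Delta)=\frac Jk\,\partial_\Delta^l\cos k\Delta+o(J)\quad(l\ge1),\qquad \sum_n nW^{(l)}(na+\Delta)=O\big(J(d+|\Delta|)\big)\quad(l\ge2).\tag{3}$$

The second estimate uses $\int rW^{(l)}dr=0$. Thus $J$ is asymptotically the maximum shear force per particle between clean chains. We also use that $W$ and each of its derivatives is $o(1)e^{-\kappa|r|/2}$.

The locked state observed in Ref. [2] is periodic, with a common frequency in both channels. Accordingly, we call a solution a *steady flow* if every particle follows the one ahead of it with a fixed delay $\tau$:

$$x_{j,n}(t)=X_j(t+n\tau),\qquad X_j(t+N\tau)=X_j(t)+L,\qquad F/2\le\dot X_j\le2F.\tag{4}$$

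All channels then have mean velocity $v=a/\tau$. The flow is *locked* if the labels can be chosen so that each difference $X_{j+1}-X_j$ stays in $[-2a,2a]$ and varies by at most $a$. In other words, neighbors never slip by more than one lattice spacing. The flow is *stable* if every sufficiently close solution of Eq. (1), steady or not, converges exponentially to a time translate of it.

## III. LOCKING TRANSITION FOR TWO LAYER SYSTEMS

Let $M=2$, with $\rho_1\ge\rho_2$, $F_1^p\ge F_2^p\ge0$ and $F^p_1>0$. This covers equal pinning, unequal pin strengths and unequal pin numbers. Define

$$Y(x)=\int_0^x(f_1^2-f_2^2)\,dx',\qquad \mu=\rho_1A_1-\rho_2A_2,\qquad F_\infty=\frac{(F_1^p)^2}{6J}.$$

We write $Y(I)$ for the increment of $Y$ over an interval $I$. With $\beta_j=\rho_j/(1-2R\rho_j)$, define $\Lambda_j$ and $\Lambda$ by

$$\theta=2R\Lambda_j(\theta)+\ln\!\left[1+\frac{\Lambda_j(\theta)}{\beta_j}\right],\qquad \Lambda(\theta)=\Lambda_1(A_1\theta)+\Lambda_2(-A_2\theta).\tag{5}$$

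The *slip action* is

$$S(F)=\frac{aF^2}{\pi}\int_0^\infty\arccos\!\left[\min\!\left(1,\frac{\Lambda(\theta)}{2JF\theta}\right)\right]d\theta.\tag{6}$$

It vanishes for $F\le\mu/2J$ and increases to infinity as $F\to F_\infty$ (Section VI A). There is therefore a unique drive $F_L<F_\infty$ satisfying

$$\boxed{\,S(F_L)=\ln\frac{LJ}{F_L}\,}\tag{7}$$

**Theorem 1.** *Let $L\ge J^{-3}$; for equally pinned channels $L\ge J^{-3/2}$ suffices. No upper bound on $L$ is imposed. Suppose that $F/F_L$ tends to a limit in $(0,\infty]$.*

*(a) If the limit exceeds 1, then with high probability there is a stable locked flow. It keeps the zigzag order $X_1(t)<X_2(t)<X_1(t+\tau)$ at all times.*

*(b) If the limit is less than 1, then with high probability there is no locked flow, stable or unstable.*

*(c) If instead we assume only that $\liminf F/F_\infty>1$, the conclusion of (a) holds at large $d$ for every $L$ and every placement of the pins.*

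Equation (7) has three limiting forms:

$$F_L\simeq\begin{cases}\left[\dfrac{\pi\rho(1-2R\rho)^2A^2}{2aJ}\,\ln\!\big(LJ^{4/3}\big)\right]^{1/3},&\text{equal pinning},\ \ln L\ll J^{-2},\\[3mm] \dfrac{\rho_1A_1-\rho_2A_2}{2J},&\text{unequal pinning},\ \ln L\ll J^{-2},\\[3mm] \dfrac{(F_1^p)^2}{6J},&\ln L\gg J^{-2}.\end{cases}\tag{8}$$

The physical picture is as follows. A fast particle falls behind by $A_j/F^2$ each time it crosses a pin. The coupling repairs this lag over a travel distance of order $F/J$, so the ring contains about $LJ/F$ independent stretches. A stretch has enough excess pins in one channel to force a slip with probability about $e^{-S}$. Locking begins when the ring no longer contains such a stretch. The threshold saturates because pins cannot be packed more closely than $2R$.

Let $Q=\sqrt{\kappa^2+k^2}$. When $L$ is a power of $1/J$, Eq. (8) gives $\ln F_L\simeq Qd$ for unequal pinning and $\ln F_L\simeq Qd/3$ for equal pinning. This agrees qualitatively with the steeper locking line found for unequal pinning in Ref. [2]. The comparison is only qualitative, since our limit has $F\gg F^p$ and lies beyond the simulated drives.

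## IV. REDUCTION TO A PHASE EQUATION

Set

$$\delta=1/F+J,\qquad \lambda=2kJ,\qquad y=2JF.$$

In Sections IV and V the pins are fixed and we make the following assumption, which is verified in Section VI.

**(H)** $F^3J\to\infty$, and there is a number $s$ with $\delta+J/\delta\le s=o(F^2J)$ such that

$$|Y(I)|,\quad\Big|\int_IU_j\Big|,\quad\Big|\int_Ig_1(x)g_2(x+r)\,dx\Big|\ \le\ sF/\delta\tag{9}$$

whenever $|I|\le2F/\delta$, $|r|\le F$ and $g_j\in\{U_j,f_j\}$.

If $F^2J\to\infty$, then (H) holds for all pin placements with $s$ constant. In every case (H) gives $\delta^3=o(J)$ and $d\delta\to0$.

### A. Negligible terms

We call a function of time *slow* if it is $O(1)$ with derivative $O(\delta)$. We call $e$ *negligible*, and write $e\approx0$, if its integral over every time interval of length at most $1/\delta$ is $o(J/\delta)$, uniformly. Three rules follow directly.

1. Terms of size $o(J)$ are negligible, as are derivatives of $O(\delta^2)$ functions. Since $\tau=O(\delta)$, this includes $h(t+n\tau)-h(t)$ for $h=O(\delta)$.
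2. A slow function times a negligible one is negligible, by integration by parts.
3. If $e\approx0$, its *corrector* $b(t)=\int_{-\infty}^t\exp[-\delta(t-t')]\,e(t')\,dt'$ satisfies $b=o(J/\delta)$ and $\dot b=e+o(J)$. It is slow if $e=O(\delta)$.

Estimates involving a shift by $n\tau$ lose at most a power of $1+|n|$. The exponential decay of the interactions absorbs these powers, and we usually omit them.

### B. The phase equation

Write

$$X_j=vt+z_j+u_j,\qquad u_j=-U_j(X_j)/F.\tag{10}$$

Multiplying Eq. (1) by $1-f_j/F$ gives the exact equation

$$\dot z_j=F-v+H_j,\qquad H_j=-\frac{f_j^2}{F}+\Big(1-\frac{f_j}{F}\Big)G_j,\tag{11}$$

where $f_j$ and $G_j$ are evaluated on particle $(j,0)$. Put $\Delta=z_2-z_1$ and $\phi=k\Delta-\pi$, so that $\phi=0$ is the perfect zigzag.

We regard $z_1,z_2$ as $L$-periodic functions of $\sigma=vt$. For a fixed constant $C_0$, we call $(v,z_1,z_2)$ *admissible* if

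$$|v-F|\le C_0\delta,\quad \Big|\frac{dz_j}{d\sigma}\Big|\le \frac{C_0\delta}F,\quad|\Delta|\le3a,\quad |\Delta(\sigma)-\Delta(\sigma')|\le C_0s\ \text{ for }|\sigma-\sigma'|\le \frac F\delta.\tag{12}$$

An admissible triple need not solve Eq. (11). It defines $X_j$ through Eq. (10), and

$$\dot X_j=F+f_j+O(\delta),\qquad\dot u_j=f_j+O(\delta),\qquad z_j(t+n\tau)-z_j(t)=O(\delta^2).$$

Each chain is thus a perfect lattice up to $O(\delta)$. By Eq. (3), $G_j$ and $H_j$ are $O(\delta)$, with a constant independent of $C_0$ once $d$ is large.

For the stability analysis we also need the coefficients

$$c^n_{jj'}(t)=W''_{jj'}\big(X_{j'}(t+n\tau)-X_j(t)\big)\frac{\dot X_{j'}(t+n\tau)}{\dot X_j(t)},\qquad m_1=\sum_nc^n_{12},\quad m_2=\sum_nc^n_{21}.$$

Here $W_{jj}=W_0$, $W_{12}=W_{21}=W$, and $c^0_{jj}=0$. Equation (3) gives $m_j=O(\delta)$.

**Lemma 1.** *Uniformly over admissible triples,*

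$$k(H_2-H_1)\approx\frac{k}{F^2}\frac{d}{dt}Y(X_1)-\lambda\sin\phi,\qquad m_1\approx m_2\approx\frac\lambda2\cos\phi.\tag{13}$$

*Proof. Pinning drag.* Let $Y_j'=f_j^2$. Then

$$F^{-2}\frac{d}{dt}Y_j(X_j)=\frac{f_j^2}{F}+\frac{f_j^3}{F^2}+O(\delta^3).$$

The function $f_j^3$ is odd across each pin and so has a bounded antiderivative. Its contribution is therefore negligible. Also $F^{-2}[Y_2(X_2)-Y_2(X_1)]=O(\delta^2)$. This gives the $Y$ term in Eq. (13).

*Forces within a channel.* We drop the channel index. The force is $\sum_{n>0}[\gamma_n(t)-\gamma_n(t-n\tau)]$, where

$$\gamma_n(t)=W_0'\big(X(t+n\tau)-X(t)\big)-W_0'(na)=O(\delta).$$

It is negligible by rule 1. Up to $O(\delta^3)$, its product with $f/F$ is

$$\frac{\dot u(t)}F\sum_{n>0}W_0''(na)\,[u(t+n\tau)+u(t-n\tau)-2u(t)].$$

With $h(t)=u(t)\dot u(t+n\tau)=O(\delta)$, we have

$$\dot u(t)[u(t+n\tau)+u(t-n\tau)-2u(t)]=\frac d{dt}\big[u(t)u(t+n\tau)-u(t)^2\big]+h(t-n\tau)-h(t).$$

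This is also negligible.

*Forces between channels.* Let $\nu_j$ be a constant multiple of $f_j/F$ plus an $O(\delta^2)$ function. We claim that, for $l=1,2$,

$$[1+\nu_1(t)]\sum_nW^{(l)}\big(X_2(t+n\tau)-X_1(t)\big)[1+\nu_2(t+n\tau)]\approx\sum_nW^{(l)}(na+\Delta).\tag{14}$$

The argument on the left is $na+\Delta+u_2(t+n\tau)-u_1(t)+Z_n$, with $Z_n=z_2(t+n\tau)-z_2(t)$. Expand about $na+\Delta$ with error $O(\delta^3)$. The Taylor coefficients are slow, and there are four kinds of correction.

- Terms containing only $u_1$ and $\nu_1$ multiply a lattice sum of size $O(J)$, so they are $O(\delta J)$.
- In terms containing only $u_2$ and $\nu_2$, rules 1 and 2 remove the shift $n\tau$. They too become $O(\delta J)$.
- In the term linear in $Z_n$, the same rules replace $Z_n$ by $nZ_1$. By Eq. (3) the result is $O(Jd\delta^2)$.
- Mixed terms are, up to $O(\delta^3)$, slow multiples of $F^{-2}g_1(X_1(t))\,g_2(X_2(t+n\tau))$, with $g_j\in\{U_j,f_j\}$.

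Only the mixed terms remain to be estimated. Those with $|n|a>F/2$ are exponentially small in $F$, hence $o(J)$. For the others, consider a time window of length at most $1/\delta$ starting at $t_0$. On it, Eq. (12) gives $X_2(t+n\tau)=X_1(t)+r+O(s)$, with $r=na+\Delta(t_0)$.

Change variables to $x=X_1(t)$, so that $dt=[1+O(\delta)]dx/F$. Since $g_2$ has bounded variation per unit length, dropping the $O(s)$ shift changes the time integral of $g_1g_2$ by $O(s/\delta)$. By Eq. (9), what is left is also $O(s/\delta)$. The mixed term therefore integrates to $O(s/F^2\delta)=o(J/\delta)$. This proves Eq. (14).

Now apply Eqs. (14) and (3), also with the channels exchanged. The case $l=1$ contributes $J\sin\phi$ to $H_1$ and $-J\sin\phi$ to $H_2$. The case $l=2$ gives the statement about $m_j$. ∎

**Every locked flow is admissible** for a suitable $C_0$. Indeed, Eq. (4) keeps all spacings between $a/4$ and $4a$. Hence $G_j=O(1)$ and $\dot X_j=F+O(1)$. The spacings are then $a+O(1/F)$, so $G_j$ and $H_j$ are $O(\delta)$. Averaging Eq. (11) gives $v-F=O(\delta)$, and then $\dot z_j=O(\delta)$. Locking gives $|\Delta|\le3a$.

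The last condition in Eq. (12) was used only for the mixed terms, which are in any case $O(\delta^2)$. Without it, the proof still shows that $\Delta$ varies by $O(s+J/\delta+\delta)=O(s)$ over a window. The last condition therefore holds too.

Every locked flow consequently obeys

$$\dot\phi\approx\frac{k}{F^2}\frac d{dt}Y(X_1)-\lambda\sin\phi.\tag{15}$$

## V. EXISTENCE AND STABILITY OF THE LOCKED FLOW

Fix $\eta>0$. A *corridor* is a pair of $L$-periodic Lipschitz functions $\phi_\pm(x)$ such that $\eta\le\pm\phi_\pm\le\pi-\eta$ and, almost everywhere,

$$\pm\Big[\phi_\pm'-\frac{k}{F^2}(Y'-y\sin\phi_\pm)\Big]\ge\frac{k}{F^2}\,\eta y.\tag{16}$$

**Lemma 2.** *If (H) holds and a corridor exists, then for large $d$ there is a stable locked flow with zigzag order.*

The rest of this section proves the lemma. We evaluate $\phi_\pm$ and $Y$ at $X_1(t)$. Since $\dot X_1=F[1+O(\delta)]$,

$$\dot\phi_\pm=\frac k{F^2}\dot Y-\lambda\sin\phi_\pm+e_\pm,\qquad\pm e_\pm\ge\lambda\eta/2.\tag{17}$$

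### A. Existence

The admissible triples with $z_1(0)=0$ form a compact convex set in the uniform norm. Given such a triple, let $\hat\phi$ be $\phi$ truncated to $[\phi_-,\phi_+]$. Let $\langle\cdot\rangle$ denote the period average. Define a new triple by

$$v^*=F+\langle H_1\rangle,\qquad\dot z_1^*=H_1-\langle H_1\rangle,\qquad z_1^*(0)=0,\qquad z_2^*=z_1^*+(\pi+\phi^*)/k,$$

where $\phi^*$ is the unique periodic solution of

$$\dot\phi^*+\lambda\phi^*=k(H_2-H_1)+\lambda\sin\phi+\lambda(\hat\phi-\sin\hat\phi).\tag{18}$$

The new functions are again regarded as functions of $\sigma=vt$. This map is continuous, because $H_j$ depends continuously on the triple in $L^1$.

The function $\phi-\sin\phi$ is increasing. Equations (13), (17) and (18) therefore give

$$\Big(\frac d{dt}+\lambda\Big)(\phi_+-\phi^*)\ge\frac{\lambda\eta}2+e,\qquad e\approx0.$$

By rule 3, the convolution of $e$ with $\exp(-\lambda t)$ is $o(1)$. Thus $\phi_+-\phi^*\ge\eta/3$, and likewise $\phi^*-\phi_-\ge\eta/3$.

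Equation (18) now gives $\dot\phi^*=k(H_2-H_1)+O(J)=O(\delta)$. By Eqs. (13) and (9), $\phi^*$ varies by $O(s)$ over a window. The constants in these bounds do not depend on $C_0$ when $d$ is large. For large $C_0$ the map therefore preserves the set, and Schauder's theorem gives a fixed point.

At the fixed point $\hat\phi=\phi$, so Eq. (11) holds in both channels and we have a steady flow. Since $|\phi|\le\pi-\eta$ and $u_j=O(\delta)$, it is locked and has zigzag order.

### B. Average restoring force

The flow may pass through regions with $\cos\phi<0$, where the coupling is destabilizing. We show that nevertheless

$$\lambda\int_t^{t'}\cos\phi\ \ge\ cJ(t'-t)-C\qquad(t'\ge t).\tag{19}$$

The argument is a form of contraction in the projective metric [12].

By Eq. (15) and rule 3, there is a function $\psi=\phi+o(1)$ with $\dot\psi=k\dot Y/F^2-\lambda\sin\psi+o(J)$. Suppose that $\psi_1$ and $\psi_2$ satisfy an equation of this form with remainders $e_1$ and $e_2$. Then

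$$\frac d{dt}\ln\sin\frac{\psi_1-\psi_2}2=-\frac\lambda2(\cos\psi_1+\cos\psi_2)+\frac{e_1-e_2}2\cot\frac{\psi_1-\psi_2}2.$$

Apply this to the three factors of

$$\Omega=\frac{\sin\frac12(\phi_+-\phi_-)}{\sin\frac12(\phi_+-\psi)\,\sin\frac12(\psi-\phi_-)}.$$

Using Eq. (17) and $\cot'\le-1$, we obtain

$$\frac d{dt}\ln\Omega\le\lambda\cos\psi-\frac{\lambda\eta}8(\phi_+-\phi_-)+o(J).$$

The function $\ln\Omega$ is bounded and $\phi_+-\phi_-\ge2\eta$. Integration gives Eq. (19).

### C. Linearization and the translation mode

Write a nearby solution as $x_{j,n}=X_j(t+n\tau+\xi_{j,n})$. The pinning force cancels when we subtract the equation for $X_j$ at the same position. To first order,

$$\dot\xi_i=\sum_lc_{il}(\xi_l-\xi_i),\qquad c_{(j,n),(j',n+m)}=c^m_{jj'}(t+n\tau).\tag{20}$$

The exact equation has the same form, with difference quotients as coefficients. As $\xi\to0$ these converge boundedly to $c_{il}$ for almost every $t$. The period map is thus differentiable at $\xi=0$, despite the jumps of $f_j$. Constant vectors are exact solutions and represent time shifts. It suffices to show that Eq. (20) decays modulo constants.

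We use a positive solution of the adjoint equation as a weight, as in relative entropy methods [13]. If $\dot p_i=\sum_l(p_ic_{il}-p_lc_{li})$, then exactly

$$\frac d{dt}\sum_ip_i\xi_i^2=-\sum_{i,l}p_ic_{il}(\xi_l-\xi_i)^2.\tag{21}$$

We seek $p_{j,n}=p_j(t+n\tau)$ with $p_j$ periodic. Define

$$(Tp)_j(t)=\sum_{j',n}\int_{t-n\tau}^tp_{j'}c^n_{j'j}\,dt',\qquad P=p-Tp.$$

The adjoint equation becomes $\dot P_1=-\dot P_2=m_1p_1-m_2p_2$.

The operator $T$ has uniform norm $O(\delta)$, so $P$ determines $p$. Moreover $c^n_{jj'}=\bar c^{\,n}_{jj'}+O(\delta)$, where $\bar c^{\,n}$ equals $W_0''(na)$ within a channel and $W''(na\pm\Delta)$ between channels. The first moment $\sum_n n\bar c^{\,n}$ is zero in the first case and $O(Jd)$ in the second. Hence $p-P=O(\delta^2+J)$ for slow $P$.

Setting $P_{1,2}=1\pm q$, we must solve

$$\dot q-(m_1+m_2)q=(m_1-m_2)+\big[m_1(p_1-P_1)-m_2(p_2-P_2)\big].$$

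Use the norm $\|q\|_*=\sup|q|+\delta^{-1}\sup|\dot q|$. By Eqs. (13) and (19), the left side can be inverted by integrating from $t=+\infty$. The inverse has norm $O(1/J)$ from the uniform norm to $\|\cdot\|_*$. The bracket is affine in $q$ and has size $o(J)(1+\|q\|_*)$. The contraction principle therefore gives a periodic solution.

Finally, $m_1-m_2\approx0$. Subtracting its corrector $b$ from $q$ leaves a source of size $o(J)$, so $\|q-b\|_*=o(1)$. Thus $P$ is slow, and both $P_j$ and $p_j$ equal $1+o(1)$.

### D. A Lyapunov function

Let $w_n=\xi_{2,n}-\xi_{1,n}$, $D_m\xi_{j,n}=\xi_{j,n+m}-\xi_{j,n}$ and $\nabla=D_1$. With Euclidean norms over the ring, put

$$\mathcal D=\|\nabla\xi\|^2+J\|w\|^2.$$

This vanishes only on constant vectors. We write $\doteq$ for equality up to $o(\mathcal D)$ and the time derivative of a periodic quadratic form of size $o(\|\xi\|^2)$. Any term $o(\sqrt J)\|w\|\|\nabla\xi\|$ is $o(\mathcal D)$, and both $\delta^2$ and $Jd$ are $o(\sqrt J)$.

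In sums over $n$, functions of time are evaluated at $t+n\tau$. A slow function then has gradient $O(\delta^2)$ in $n$. We claim that, for slow $h$,

$$\sum_{n,m}hw_n\,c^m_{jj'}D_m\xi_{j',n}\doteq\begin{cases}\sum_{n}\sum_{m\neq0}hw_nW_0''(ma)D_m\xi_{j,n},&j=j',\\0,&j\ne j'.\end{cases}\tag{22}$$

We first show that

$$c-\bar c=\dot B+o(\sqrt J),\qquad B\text{ slow},\quad B=o(1),\quad\delta B=o(\sqrt J).\tag{23}$$

Up to $O(\delta^2)$, the difference $c-\bar c$ is a sum of slow multiples of three kinds of term.

- Terms $f_j/F=\dot u_j/F+O(\delta^2)$ give $B=O(\delta^2)$.
- Differences $u_j(t+m\tau)-u_j(t)$ also give $B=O(\delta^2)$.
- Between channels there are terms $u_j$, with a coefficient $W'''=o(1)$. Let $b$ be the convolution of $u_j$ with $\exp(-\delta t)$, so that $u_j=\dot b+\delta b$. Trivially $\delta b=O(1/F)$, while Eq. (9) gives $\delta b=O(s/F+\delta^2)$. Hence $b=O(1)$ and $\delta b=O(\sqrt s/F+\delta^2)=o(\sqrt J)$.

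This proves Eq. (23).

Next, integrate the $\dot B$ term in Eq. (22) by parts in time. Where $D_m\dot\xi$ appears, sum by parts in $n$. Equation (20) gives $\|\dot\xi\|\le C(\|\nabla\xi\|+\delta\|w\|)$. The remainder is bounded by a constant times

$$\sup|B|\,\|\nabla\xi\|^2+(\delta\sup|B|+\delta^2)\|w\|\|\nabla\xi\|+\delta^3\|w\|^2=o(\mathcal D).$$

We may therefore replace $c$ by $\bar c$, which settles the case $j=j'$.

For $j\ne j'$, write $D_m\xi=m\nabla\xi+(D_m\xi-m\nabla\xi)$. By Eq. (3), the first part contributes $O(Jd)\|w\|\|\nabla\xi\|$. The second part is a sum of second differences. Summing by parts bounds its contribution by $o(1)\|\nabla\xi\|^2+O(\delta^2)\|w\|\|\nabla\xi\|$. This proves Eq. (22).

We now apply this to Eq. (21). Since $W_0''>0$, pairs within a channel contribute $-\mathcal D_0$ with $\mathcal D_0\ge c\|\nabla\xi\|^2$. For pairs in different channels, expand $(\xi_l-\xi_i)^2=(\pm w_n+D_m\xi)^2$. Replacing $p$ by $P$ costs $o(\mathcal D)$, and Eq. (22) removes the cross terms. Thus

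$$\frac d{dt}\sum_ip_i\xi_i^2\doteq-\mathcal D_0-\sum_n(P_1m_1+P_2m_2)w_n^2.$$

For slow $h\ge0$, Eqs. (20) and (22) also give

$$\frac d{dt}\sum_nhw_n^2\doteq\sum_n[\dot h-2(m_1+m_2)h]w_n^2-\sum_{n}\sum_{m\neq0}W_0''(ma)\,D_m(hw)_n\,D_mw_n.$$

The last term, including its sign, is at most $O(\delta^2)\|w\|\|\nabla\xi\|$.

It remains to choose $h$. By Eq. (19), the function

$$h_0(t)=2\lambda\int_t^\infty\exp\Big(-2\lambda\int_t^{t'}\cos\phi\Big)dt'$$

is periodic, slow and at least 1. It satisfies $\dot h_0=2\lambda h_0\cos\phi-2\lambda$. Take $h=h_0+b$, where $b$ is the corrector of the negligible function

$$2h_0(m_1+m_2-\lambda\cos\phi)+P_1m_1+P_2m_2-\lambda\cos\phi.$$

The total coefficient of $w_n^2$ is then

$$\dot h-2(m_1+m_2)h-P_1m_1-P_2m_2=-2\lambda-\lambda\cos\phi+o(J)\le-\lambda/2.$$

We have obtained a positive periodic quadratic form

$$\mathcal E=\sum_ip_i\xi_i^2+\sum_nhw_n^2+o(\|\xi\|^2),\qquad\dot{\mathcal E}\le-c\mathcal D.$$

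Every solution of Eq. (20) therefore has $\int_0^\infty\mathcal D\,dt<\infty$. Modulo constants, all Floquet multipliers lie strictly inside the unit circle. This proves Lemma 2. ∎

## VI. RARE REGIONS AND SIZE DEPENDENCE

### A. Properties of the action

Equation (5) gives $\Lambda_j'=[2R+(\beta_j+\Lambda_j)^{-1}]^{-1}$. It follows that $\Lambda_j''$ is positive and bounded, with

$$\Lambda_j'(0)=\rho_j,\qquad\Lambda_j''(0)=\rho_j(1-2R\rho_j)^2.$$

For each sign of $\theta$, $|\Lambda_j(\theta)|$ increases with $|\theta|$ and with $\beta_j$. Our ordering of the channels therefore gives $\Lambda(-\theta)\le\Lambda(\theta)$ for $\theta\ge0$.

The function $\zeta(\theta)=\Lambda(\theta)/\theta$ has a positive bounded derivative on $[0,\infty)$. It rises from $\mu$ to $y_\infty=(F_1^p)^2/3$. Let $\Theta$ be its inverse, extended by zero below $\mu$. Exchanging the order of integration in Eq. (6) gives

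$$S(F)=\frac{F^2}k\int_0^\pi\Theta(y\sin\phi)\,d\phi.\tag{24}$$

This has the form of a Freidlin–Wentzell escape action [14]. It shows that $S/F^2$ is continuous and nondecreasing. Equation (5) gives $y_\infty-\zeta(\theta)\ge c/\theta$ for large $\theta$, so Eq. (6) diverges as $F\to F_\infty$.

Away from $y_\infty$, the function $\Theta$ is Lipschitz. Also $\Theta(\zeta)\ge c(\zeta-\mu)$. Hence

$$S\le CF^3J\ \text{ if }y\le(1-c)y_\infty,\qquad S\ge c'F^3J\ \text{ if }y\ge(1+c)\mu.\tag{25}$$

We always have $F_L\le C/J$. For equal pinning, Eq. (25) also gives $F_L\le C(\ln L/J)^{1/3}$. The assumptions on $L$ therefore imply

$$F_L/J\le L^{9/10},\qquad\tfrac1{10}\ln L\le S(F_L)\le\ln L,\qquad F_L^3J\to\infty.\tag{26}$$

We can now derive Eq. (8). By Eq. (24), $J^2S$ depends only on $y$. Thus $2JF_L\to\mu$ if $J^2\ln L\to0$, and $2JF_L\to y_\infty$ if $J^2\ln L\to\infty$.

For equal pinning $\mu=0$, and $\Lambda(\theta)\simeq\Gamma\theta^2$ at small $\theta$, with $\Gamma=\rho(1-2R\rho)^2A^2$. For small $y$ this gives $S\simeq2aJF^3/\pi\Gamma$. Then $F_L^3J$ is of order $\ln L$, so $\ln(LJ/F_L)\simeq\ln(LJ^{4/3})$. The first line of Eq. (8) follows.

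### B. Statistics of the pins

The gaps between pins on the ring are exponential variables of rate $\beta_j$, conditioned on their sum. The joint density of half of them is at most $C$ times its unconditioned value. This follows from Stirling's formula applied to the gamma densities of the remaining sum and of the total sum.

Half of the spacings cover more than a quarter of the ring with high probability. To show that an event in a quarter ring has vanishing probability, we may therefore use stationary renewal processes with independent gaps. Eight overlapping quarters cover all the local events considered below.

In such a process, let $\mathcal N_j$ count the pins that begin in an interval $I$. Let $\ell_j=|I|-2R\mathcal N_j+O(1)$ be the pin-free length of $I$. Changing the gap rate on $I$ from $\beta_j$ to $\beta_j+\Lambda_j(\theta)$ has likelihood ratio

$$(1+\Lambda_j/\beta_j)^{\mathcal N_j}e^{-\Lambda_j\ell_j}=\exp[\theta\mathcal N_j-|I|\Lambda_j(\theta)+O(1)],$$

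by Eq. (5), for bounded $\theta$. Since $Y(I)=A_1\mathcal N_1-A_2\mathcal N_2+O(1)$, changing both channels gives a likelihood ratio

$$\exp[\theta Y(I)-|I|\Lambda(\theta)+O(1)].\tag{27}$$

This ratio has mean one, conditionally on the pins to the left of $I$. Under the changed law, $Y$ has mean slope $\Lambda'(\theta)$.

We also need a uniform fluctuation bound. With high probability, for all $|I|\le L$ and $|r|\le L/32$,

$$\big|Y(I)-\mu|I|\big|,\quad\Big|\int_IU_j\Big|,\quad\Big|\int_Ig_1(x)g_2(x+r)\,dx\Big|\ \le\ C\sqrt{(1+|I|)\ln L}.\tag{28}$$

To see this, note that from any state the renewal process is in a gap a distance $2R$ later with probability at least $e^{-2R\beta_j}$. It therefore forgets its past exponentially fast. Revealing the pins one unit length at a time gives martingales with bounded increments. For the third integral we condition on channel 2 and use that $g_1$ has mean zero.

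Azuma's inequality then bounds the probability of each violation by $L^{-10}$ when $C$ is large. A union bound over integer endpoints, and over $r$ on a grid of mesh $1/L$, proves Eq. (28). Long intervals are split into a bounded number of shorter ones. The bound on $Y$ extends to $|I|>L$ by periodicity.

We can now verify (H) under the assumptions of Theorem 1(a,b). Here and below we pass to subsequences when needed. Equation (26) gives $F^3J\to\infty$. If $F^2J\to\infty$, there is nothing more to check.

If $F^2J$ is bounded, then $2JF_L\to0$. Hence $\mu=0$, and Eqs. (25) and (26) give $\ln L\le CF^3J$. By Eq. (28), condition (9) holds with

$$s=C\sqrt{\ln L}/F+\delta+J/\delta=o(F^2J).$$

### C. Locking above the threshold

We construct $\phi_+$ by solving

$$\phi_+'=\frac k{F^2}\big[Y'-y(\sin\phi_+-\eta)\big]\tag{29}$$

with a reflecting lower boundary at a level $\phi_*\in[2\eta,\pi/2)$, starting from that level. Reflection only adds an upward push, so Eq. (16) holds. We construct $-\phi_-$ in the same way from $-Y$.

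It suffices to show that excursions from $\phi_*$ have finite length and stay below $\pi-\phi_*$. Comparison then gives $\phi_+(x+L)\ge\phi_+(x)$, with equality from the first point where $\phi_+(x+L)=\phi_*$. The solution is thus eventually periodic and defines a corridor.

*Saturated case.* Suppose that $y\ge(1+c)y_\infty$. Take $\eta$ small and define $\phi_*$ by $y(\sin\phi_*-2\eta)=y_\infty$. Every pin placement satisfies $\pm Y(I)\le y_\infty|I|+C$. Excursions therefore have bounded length and height $O(F^{-2})$. With Lemma 2, this proves part (c). It also proves part (a) when $F_L/F_\infty\to1$.

*Unsaturated case.* Otherwise, choose a small fixed $\epsilon>0$ such that $F'=(1+\epsilon)F_L\le F$ and $y'=2JF'$ stays away from $y_\infty$. We have $y'\ge(1+\epsilon)\mu$. By Eqs. (25) and (26), $S(F')$ is of order $F'^3J$, and $\ln L\le CF'^3J$.

Define $\phi_*$ by $y'(\sin\phi_*-2\eta)=\mu$. Let $I$ be an initial part of an excursion that has not passed $\pi-\phi_*$. Equation (29) gives $Y(I)-\mu|I|\ge\eta y'|I|$, and Eq. (28) then gives $|I|\le C_\eta F'/J$.

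Divide $[\phi_*,\pi-\phi_*]$ into $K$ equal steps of size $\omega$. Let $\zeta_i$ be the minimum of $y'(\sin\phi-\eta)$ on step $i$, and put $\theta_i=\Theta(\zeta_i)$. Suppose that an excursion reaches $\pi-\phi_*$. Let $I_i$ run from its last visit to the bottom of step $i$, before it first reaches the top, to that first arrival. These intervals are ordered and do not overlap, and

$$Y(I_i)-\zeta_i|I_i|\ge F'^2\omega/k.\tag{30}$$

Round all endpoints down to a grid of mesh $\chi F'/J$, with $\chi$ small and fixed. By Eq. (28), the left side of Eq. (30) changes by at most $C\sqrt\chi\,F'^2$. There are at most $C_{\eta,K,\chi}LJ/F'$ possible families of rounded intervals.

For each family, apply Eq. (27) successively with $\theta=\theta_i$, noting that $\Lambda(\theta_i)=\zeta_i\theta_i$. Markov's inequality bounds the probability of the rounded inequalities by

$$\exp\Big[-F'^2\Big(\frac\omega k-C\sqrt\chi\Big)\sum_i\theta_i+CK\Big].$$

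Since $\Theta$ is Lipschitz, $(F'^2\omega/k)\sum_i\theta_i=S(F')[1+O(\eta+\omega)]$. Also $S(F')\ge(1+\epsilon)^2S(F_L)$. Choose $\eta$ and $\omega$ small, and then $\chi$ small. By Eq. (7), the total probability is at most

$$C\,\frac{LJ}{F_L}\,e^{-(1+\epsilon)S(F_L)}=Ce^{-\epsilon S(F_L)}\to0.$$

The same estimates apply to $-Y$, because $\mu\ge0$ and $\Lambda(-\theta)\le\Lambda(\theta)$. A corridor therefore exists with high probability, and Lemma 2 proves part (a).

### D. Slip below the threshold

Let $\lim F/F_L<1$. If $\lim y<\mu$, averaging Eq. (15) over time gives $\mu\le y+o(1)$, a contradiction. Otherwise $2JF_L\ge(1+c)\mu$, so that $S(F_L)\ge cF_L^3J$. We show that the ring contains an arrangement of pins that forces a full slip.

Fix small $\eta$ and $\omega=2\pi/K$. Starting at any multiple of $\omega$, take $K+2$ consecutive phase steps of size $\omega$. For each step define

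$$\zeta_i=\max\Big(\mu,\ \max_{\text{step }i}y\sin\phi\Big)+\eta y,\qquad\theta_i=\Theta(\zeta_i),\qquad\ell_i=\frac{F^2\omega}{k[\Lambda'(\theta_i)-\zeta_i]}.$$

The $\zeta_i$ stay away from $y_\infty$, so $c\eta y\le\theta_i\le Cy$. Since $\Lambda'(\theta)-\zeta(\theta)=\theta\zeta'(\theta)$, each $\ell_i$ is $O(F/J)$.

We call an arc *forcing* if, up to an additive constant, $Y$ stays within $C\sqrt{F/J}$ of the polygonal line with consecutive lengths $\ell_i$ and slopes $\Lambda'(\theta_i)$. Apply the change of law (27) with parameter $\theta_i$ on piece $i$. Under the changed law the arc is forcing with probability at least $1/2$ for large $C$, by Kolmogorov's inequality for the gaps.

Undoing the change of law shows that, conditionally on all earlier pins, the arc is forcing with probability at least

$$\exp\Big[-\frac{F^2\omega}k\sum_i\theta_i-o(F^3J)\Big]\ge\exp\big[-S(F)-C(\eta+\omega)F^3J\big]\ge e^{-(1-c)S(F_L)}.$$

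The last step uses $S(F)\le(F/F_L)^2S(F_L)$ and the smallness of $\eta$ and $\omega$. A quarter ring contains at least $c\,e^{S(F_L)}$ disjoint arcs of the required length. With high probability, the ring therefore contains a forcing arc for each of the $K$ starting levels modulo $2\pi$.

Suppose that a locked flow exists. Choose the starting level $\psi_0$ with $\psi_0\le\min\phi<\psi_0+\omega$, and follow the flow through the corresponding forcing arc. The passage takes time $O(1/J)$, and $\sqrt{F/J}=o(F^2)$. By Eq. (15) and Gronwall's inequality, $\phi$ stays within $o(1)$ of the solution of

$$\frac{d\psi}{dx}=\frac k{F^2}\big[\Lambda'(\theta_i)-y\sin\psi\big]\qquad\text{on piece }i,$$

with the same initial value.

The polygonal function that starts at $\psi_0$ and rises by $\omega$ on each piece is a subsolution, by the choice of $\zeta_i$ and $\ell_i$. At the end of the arc we therefore have

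$$\phi\ge\psi_0+2\pi+2\omega-o(1)\ge\min\phi+2\pi+\omega-o(1).$$

Thus $X_2-X_1$ varies by more than $a$, which contradicts locking. This proves part (b) and completes the proof of Theorem 1. ∎

## VII. VARIED RELATIVE DISORDER STRENGTH AT FIXED LENGTH

At fixed length we can treat all trajectories. Let $V_j$ be the long-time mean velocity of channel $j$.

**Theorem 2.** *Fix $N$ and the pin positions, and let $2JF\to y_0\in(0,\infty]$. For large $d$ and every initial condition, $V_1=V_2$ exactly if $y_0>\mu$. If $y_0<\mu$, then*

$$V_2-V_1=\frac{\sqrt{\mu^2-y_0^2}+o(1)}F.$$

*These statements hold for all limit points of the time averages.*

*Proof.* Here $\delta=O(J)$, and constants may depend on $N$. Let $\mathcal W$ be the interaction energy within one channel, and let $G^0$ be the associated force vector. Since $W_0''>0$ and all spacings are at most $L$, the energy is strongly convex modulo translations. Its minimum is the equally spaced chain.

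The components of $G^0$ sum to zero, and the pinning and interchannel forces are bounded. Hence

$$\dot{\mathcal W}\le-|G^0|^2+C|G^0|,\qquad|G^0|^2\ge c(\mathcal W-\min\mathcal W).$$

After a transient, the energy and the interaction forces are bounded independently of $F$ and $d$.

Put $z_i=x_i+U_j(x_i)/F$, so that $\dot z_i=F+G_i+O(\delta)$. Let $z^\perp$ be the vector of the $z_{j,n}-na$ with each channel mean removed. Define $\phi$ from the difference of these means as before. By Eq. (3), the interchannel force is $\pm J\sin\phi+o(1)(|z^\perp|+\delta)$. Strong convexity gives

$$\frac d{dt}|z^\perp|\le-c|z^\perp|+C\delta.$$

Thus $|z^\perp|=O(J)$ after a further transient.

Now average the exact equation $\dot z_i=F-f_j^2/F+(1-f_j/F)G_i$ over each channel. The forces $G^0$ cancel. The function $f_j^2-\rho_jA_j$ has a bounded antiderivative, which we absorb in an $O(\delta^2)$ change of $\phi$. We obtain

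$$\dot\phi=k(\mu/F-2J\sin\phi)+o(J).$$

If $y_0>\mu$, the right side has opposite signs at $\phi=\pm\pi/2$, so $\phi$ stays bounded. If $y_0<\mu$, integrating over one turn gives the stated slip velocity. ∎

The square-root law is that of transformer theory [10]. Theorem 2 derives it from the particle model and identifies the force mismatch as $\mu/F$.

## VIII. MORE THAN TWO CHANNELS

We now take a fixed number $M$ of channels with equal pin density and equal strength $F^p$.

**Theorem 3.** *Suppose that $F/F_\infty$ tends to a limit in $(0,\infty]$.*

*(a) If the limit exceeds $M-1$, then for large $d$ a stable locked flow exists for every $L$ and every placement of the pins.*

*(b) If the limit is less than $2\lfloor M^2/4\rfloor/M$ and $J^2\ln L\to\infty$, then with high probability there is no locked flow.*

The two bounds coincide for $M=2$ and always differ by less than a factor of two. For eight channels, the case simulated in Ref. [2], they place the infinite-length threshold between $4F_\infty$ and $7F_\infty$.

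*Proof.* Here $\delta=O(J)$, so (H) is automatic. The lattice sums (3) for nonadjacent channels are $o(J)$. Put $\phi_j=k(z_{j+1}-z_j)-\pi$ for $1\le j<M$, and $\phi_0=\phi_M=0$. The proof of Lemma 1 gives

$$H_j\approx-\bar f_j/F+J(\sin\phi_j-\sin\phi_{j-1}).\tag{31}$$

Here $\bar f_j$ is the mean of $f_j^2$ over $[X_j,X_j+2R]$. Replacing $f_j^2$ by this mean is a negligible change. Since pins do not overlap, $0\le\bar f_j\le y_\infty$.

*Existence.* We use a discrete modulus of continuity, following the idea of Ref. [15]. Define $\alpha_r\in[0,\pi/2)$ by $\sin\alpha_r=(1-\eta)(M-r)/(M-1)$. Let $\mathcal P$ be the convex polytope

$$|\phi_i+\dots+\phi_{i+r-1}|\le\alpha_1+\dots+\alpha_r\qquad(1\le i<i+r\le M).$$

Suppose that one of these sums attains its upper bound. The constraints of length $r-1$ force $\phi_i,\phi_{i+r-1}\ge\alpha_r$. Those of length $r+1$ force $\phi_{i-1},\phi_{i+r}\le\alpha_{r+1}$. By Eq. (31), the drift of that sum is at most

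$$k\Big[\frac{y_\infty}F-\frac{2J(1-\eta)}{M-1}\Big]\le-cJ,$$

for small $\eta$ under assumption (a). The lower bounds are symmetric.

The drift thus points strictly into $\mathcal P$. A step along it of duration $1/C\lambda$, with $C$ large, maps $\mathcal P$ into $(1-c)\mathcal P$. Restrict the admissible set to $\phi\in\mathcal P$ and replace Eq. (18) by

$$\dot\phi_j^*+C\lambda\phi_j^*=k(H_{j+1}-H_j)+C\lambda\phi_j.$$

Up to $o(1)$, $\phi^*$ is an average of points of $(1-c)\mathcal P$, so it lies in $\mathcal P$. The fixed point argument of Section V A gives a locked flow.

*Stability.* Throughout this flow $\cos\phi_j\ge c$. Since $\delta=O(J)$ and the interchannel kernels are $o(1)$, the sums $m_{jj'}=\sum_nc^n_{jj'}$ can be estimated pointwise. They equal $kJ\cos\phi_j+o(J)$ between channels $j$ and $j+1$, and $o(J)$ between nonadjacent channels.

The adjoint equation is $\dot P_j=\sum_{j'\neq j}(m_{jj'}p_j-m_{j'j}p_{j'})$. Its right side is a symmetric graph Laplacian with gap at least $cJ$, acting on $P$, plus an operator of norm $o(J)$. Integrating from $t=+\infty$ on the subspace $\sum_jP_j=M$ gives a periodic solution with $p_j=1+o(1)$.

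Let $w$ collect the differences of $\xi$ between adjacent channels. Equations (21) and (22) give a Lyapunov function with derivative at most $-c(\|\nabla\xi\|^2+J\|w\|^2)$. This proves stability.

*Slip.* Let $m=\lfloor M/2\rfloor$. Consider an arc of length $CF/J$ on which the first $m$ channels have all gaps shorter than $2R\eta$ and the other channels have no pins. Its conditional probability is at least $e^{-C'/J^2}$. Such an arc is therefore present with high probability.

Let $Z$ be the mean of $z_j$ over $j>m$ minus its mean over $j\le m$. In a locked flow crossing this arc, Eq. (31) shows that $Z$ grows at a mean rate of at least

$$\frac{(1-\eta)y_\infty}F-\frac{JM}{m(M-m)}-o(J).$$

Under assumption (b), this exceeds $cJ$ for small $\eta$. For large $C$, the total change of $Z$ exceeds $Ma$, which is impossible in a locked flow. ∎

## IX. SUMMARY

We have determined the dynamic locking line of two driven Yukawa channels at large spacing. It is given by Eq. (7) for all lengths above a fixed power of $1/J$. For equal pinning the threshold is controlled by rare regions and grows as $(\ln L/J)^{1/3}$. For unequal pinning it is initially set by the mean drag mismatch. In both cases it saturates at $(F_1^p)^2/6J$, so a stable locked flow survives at every length. With $M$ channels the saturation drive grows linearly in $M$.

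For long rings, our nonexistence results concern the periodic, slip-free flows defined in Section II. They do not exclude aperiodic motion, or flows in which forward and backward slips cancel. Stability is local, and we have not estimated the basin of attraction. We also do not address the depinning threshold or the peak effect.

The theory makes two predictions that simulations could test at drives well above the pinning strength. The locking drive of equally pinned channels should increase with length according to the first line of Eq. (8). Its logarithmic slope with respect to the channel spacing should approach one third of that for unequally pinned channels.

## References

[1] C. Reichhardt and C. J. Olson Reichhardt, Rep. Prog. Phys. **80**, 026501 (2017).

[2] C. Reichhardt and C. J. Olson Reichhardt, Phys. Rev. B **84**, 174208 (2011); arXiv:1107.4615.

[3] A. E. Koshelev and V. M. Vinokur, Phys. Rev. Lett. **73**, 3580 (1994).

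[4] L. Balents and M. P. A. Fisher, Phys. Rev. Lett. **75**, 4270 (1995); L. Balents, M. C. Marchetti, and L. Radzihovsky, Phys. Rev. B **57**, 7705 (1998).

[5] P. Le Doussal and T. Giamarchi, Phys. Rev. B **57**, 11356 (1998); S. Scheidl and V. M. Vinokur, Phys. Rev. E **57**, 2574 (1998).

[6] S. Scheidl and V. M. Vinokur, Phys. Rev. B **57**, 13800 (1998); arXiv:cond-mat/9712271.

[7] V. M. Vinokur and T. Nattermann, Phys. Rev. Lett. **79**, 3471 (1997); M. C. Marchetti, A. A. Middleton, and T. Prellberg, Phys. Rev. Lett. **85**, 1104 (2000).

[8] P. Le Doussal, M. C. Marchetti, and K. J. Wiese, Phys. Rev. B **78**, 224201 (2008); arXiv:0801.0137.

[9] S. N. Coppersmith, Phys. Rev. Lett. **65**, 1044 (1990).

[10] P. E. Cladis, R. D. Parks, and J. M. Daniels, Phys. Rev. Lett. **21**, 1521 (1968); J. R. Clem, Phys. Rev. B **9**, 898 (1974).

[11] F. Elías and A. B. Kolton, arXiv:2208.05031; see also A. B. Kolton, arXiv:cond-mat/0510075.

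[12] G. Birkhoff, Trans. Am. Math. Soc. **85**, 219 (1957).

[13] P. Michel, S. Mischler, and B. Perthame, J. Math. Pures Appl. **84**, 1235 (2005).

[14] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, New York, 1984).

[15] B. Andrews and J. Clutterbuck, J. Differential Equations **246**, 4268 (2009).
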